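\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}[1]{\begin{rem}[#1]}{\hfill$\blacktriangleleft$\end{rem}}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Crystalline Bloch-bundles and Landau levels]{Crystalline Bloch-bundles and Landau levels:\\ Wannier functions and the minimal quantum weight}
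\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an integer, the \emph{Landau number}, to every two-dimensional Bloch-bundle, for any rank and any group of crystalline and anti-unitary symmetries. We prove that it is the exact minimum of the integrated quantum metric over the topological phase, and that the minimum is attained by Landau levels. The Landau number vanishes if and only if there are symmetric, exponentially localized Wannier functions, so it detects every stable and every fragile obstruction. Mirrors and glides never change it. For two copies of a band with wallpaper symmetry it is given by a formula in the rotation eigenvalues and the Chern number, and in class {\bf AI} with spatial parity we compute it in closed form. In dimension three we determine which phases force a positive lower bound on the integrated quantum metric.
\end{abstract}

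\maketitle
\tableofcontents

\section{Introduction}

An isolated family of energy bands of a crystal defines a vector bundle over the Brillouin torus, the \emph{Bloch-bundle}. The usual classification of these bundles is by $K$-theory \cite{FM}, which ignores the effects of a fixed number of bands. De Nittis and Gomi \cite{DG} classified time-reversal symmetric bundles (class {\bf AI}) of every rank up to dimension four. They argued that the invariants missed by $K$-theory can matter in physics. They also began the study of an additional spatial symmetry, in dimension one.

With spatial symmetries, non-stable phenomena occur already in the plane. There are \emph{fragile} bands, which have no symmetric Wannier functions although $K$-theory sees no obstruction \cite{PWV}. They have been studied with a variety of invariants, each adapted to particular groups or ranks. In this paper we show that in dimension two all these obstructions are measured by a single integer, and that this integer is the minimum of an observable.

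\begin{definition}[Crystal group]
A \emph{crystal group} in dimension $d$ is a discrete group $\Gamma$ with an action on $\R^d$ by isometries, $\gamma x=p_\gamma x+t_\gamma$, a homomorphism $\phi:\Gamma\to\{\pm1\}$, and a normal subgroup $\Lambda\subset\ker\phi$ of finite index which acts faithfully as a lattice of translations. In a \emph{representation} $U$ of $\Gamma$, the operator $U_\gamma$ is unitary if $\phi(\gamma)=1$ and anti-unitary otherwise.
\end{definition}

The action of $\Gamma$ need not be faithful. So the definition covers all magnetic wallpaper, layer and space groups, with or without spin. The \emph{Brillouin torus} is $\T=\R^d/\Lambda^*$, and $\Gamma$ acts on it by $k\mapsto\phi(\gamma)p_\gamma k$.

\begin{definition}[Bands]\label{def:band}
A \emph{system} is a separable Hilbert space $\HH$ with a representation $U$ and commuting self-adjoint operators $X=(X_1,\dots,X_d)$ such that $U_\gamma^{-1}XU_\gamma=\gamma X$. A \emph{band} is an orthogonal projection $P$, commuting with $U$, whose Bloch--Floquet fibers $P(k)$ have finite rank $m$ and are real analytic in $k$. It is \emph{atomic} if there is an orthogonal decomposition
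\[
\Ran P=\bigoplus_{x\in S}W_x,\qquad U_\gamma W_x=W_{\gamma x},
\]
where $S\subset\R^d$ is a finite union of $\Gamma$-orbits and each $W_x$ is a finite-dimensional space of exponentially localized vectors.
\end{definition}

Atomic bands are Zak's \emph{band representations} \cite{Zak,TQC}, and the vectors in $W_x$ are symmetric Wannier functions. The spaces $\Ran P(k)$ form a $\Gamma$-equivariant bundle $E_P\to\T$. We call its isomorphism class the \emph{phase} of $P$. No stabilization is allowed.

The operators $A_j=(1-P)X_jP$ are bounded and periodic. They define the \emph{quantum metric} and the \emph{quantum weight},
\begin{equation}\label{eq:K}
g_{ij}(k)=\operatorname{Re}\tr A_i(k)^*A_j(k),\qquad K(P)=\frac1{2\pi}\int_\T\tr g(k)\dd k .
\end{equation}
Up to constants, $K$ is the gauge-invariant part of the Wannier spread \cite{MV} and the first negative moment of the optical conductivity \cite{SWM}. It also controls the superfluid weight of flat bands \cite{PT}.

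We address two questions. Which phases are atomic? And how small can $K$ be in a given phase?

\medskip

Let $d=2$. Then $K$ is scale invariant, and we fix the unit of length by $|\T|=2\pi$. We write $\deg E$ for the Chern number and $\sigma(\gamma)=\phi(\gamma)\det p_\gamma$. A unitary connection $\nabla$ is \emph{symmetric} if $Y=\ii\nabla$ transforms like a position operator. The basic example is the Berry connection $Y=PXP$. The curvature is $\Omega=-\ii[Y_1,Y_2]$. Our answers rest on the following structure theorem.

\begin{theorem}[Landau decomposition]\label{th:A}
Let $E$ be a Bloch-bundle of rank $m$ for a crystal group in dimension two. There is a unique list of rational numbers $\mu_1\ge\dots\ge\mu_m$ with the following properties.
\begin{enumerate}
\item[(i)] There are an orthogonal splitting $E=\bigoplus_\mu E_\mu$ with $U_\gamma E_\mu=E_{\sigma(\gamma)\mu}$, and a symmetric connection which preserves each $E_\mu$ and has constant scalar curvature $\mu$ on it. The rank of $E_\mu$ is the multiplicity of $\mu$ in the list.
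\item[(ii)] For every symmetric connection and every convex $f:\R\to\R$,
\[
\frac1{2\pi}\int_\T\tr f(\Omega)\dd k\;\ge\;\sum_{j=1}^mf(\mu_j).
\]
\end{enumerate}
\end{theorem}

We define the \emph{Landau number} of $E$ as
\[
L(E)=L_\Gamma(E)=\sum_j|\mu_j|=\sum_\mu|\deg E_\mu| .
\]
It is an integer, $L(E)\ge|\deg E|$, and $L(E)\equiv\deg E\pmod 2$. The main result is the next theorem.

\begin{theorem}[The minimal quantum weight]\label{th:B}
Let $E$ be as in Theorem \ref{th:A}.
\begin{enumerate}
\item[(i)] Every band $P$ with $E_P\simeq E$ satisfies
\[
K(P)\;\ge\;\frac1{\pi}\int_\T\sqrt{\det g}\dd k\;\ge\;L(E).
\]
\item[(ii)] There is a band with $E_P\simeq E$ and $K(P)=L(E)$. It is the sum of an atomic band and of $L(E)$ lowest Landau levels. Moreover, $L(E)$ is the infimum of $K$ over the finite-range tight-binding insulators in the phase $E$.
\item[(iii)] If $K(P)=L(E_P)$, then $P=P_++P_0+P_-$, where $P_0$ commutes with $X$ and $P_\pm$ are ideal Chern bands of opposite chirality:
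\[
(1-P_\pm)(X_1\mp\ii X_2)P_\pm=0,\qquad \deg E_{P_+}-\deg E_{P_-}=L(E_P).
\]
\end{enumerate}
\end{theorem}

The same integer decides the Wannier problem.

\begin{theorem}[Symmetric Wannier functions]\label{th:C}
A two-dimensional band $P$ is atomic if and only if $L(E_P)=0$. In particular, every band with $K(P)<1$ is atomic, and so is every band with zero Chern number and $K(P)<2$. Moreover,
\begin{equation}\label{eq:ker}
L(E)=\min_{Y,\,z}\ \big(\dim\ker(Z-z)+\dim\ker(Z-z)^*\big),\qquad Z=Y_1+\ii Y_2,
\end{equation}
where $Y$ runs over the symmetric connections on $E$ and $z$ over $\C$. The minimum is reached for an open dense set of connections.
\end{theorem}

The difference of the two dimensions in \eqref{eq:ker} is the Chern number. Their sum, for a generic symmetric connection, sees all the remaining obstructions. Thus every fragile band carries a quantum weight of at least $2$, whether or not its symmetry eigenvalues reveal the obstruction.

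Most symmetries can be discarded when computing $L$. Let
\[
\Gamma^+=\{\gamma\in\Gamma:\det p_\gamma=1\},\qquad\Gamma^0=\Gamma^+\cap\ker\phi .
\]

\begin{theorem}[Computation of the Landau number]\label{th:D}
Let $E$ be as in Theorem \ref{th:A}.
\begin{enumerate}
\item[(i)] $L_\Gamma(E)=L_{\Gamma^+}(E)$. So a band is atomic for $\Gamma$ as soon as it is atomic for $\Gamma^+$.
\item[(ii)] $L_\Gamma(E^{\oplus r})=r\,L_{\Gamma^0}(E)$ for every even $r$. So if some multiple of $E$ is atomic, then $E\oplus E$ is atomic.
\item[(iii)] Let $\Gamma^0=\Lambda\rtimes\Z_n$, with $\Z_n$ generated by an $n$-fold rotation about the origin. Then $L_{\Gamma^0}(E)$ is the minimum of $\sum_i|\deg F_i|$ over the splittings $E=\bigoplus_iF_i$ into $\Z_n$-invariant subbundles which satisfy
\begin{equation}\label{eq:root}
\sum_{1\ne\gamma\in\Z_n}\ \sum_{k=\gamma k}\big|\tr(U_\gamma|_{F_{i,k}})\big|^2\;\le\;2n .
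\end{equation}
\end{enumerate}
\end{theorem}

Item (iii) is a finite computation with the rotation eigenvalues and the Chern number (Remark \ref{rk:finite}). In Appendix \ref{app} we treat class {\bf AI} with spatial parity, the case left for future work in \cite[Appendix A]{DG}, in dimension two and every rank. Table \ref{tab} collects some values.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Symmetries besides translations & $L(E)$ & See\\
\hline\hline
none (class {\bf A}) & $|\deg E|$ & \cite{Roy,PT}\\
time reversal $\Theta$, $\Theta^2=1$ (class {\bf AI}) & $0$ & \cite{DG}\\
time reversal $\Theta$, $\Theta^2=-1$ (class {\bf AII}) & $2\nu$ & \cite{YHB}\\
$I\Theta$ with $(I\Theta)^2=1$, oriented rank two & $2|e|$ & \cite{XSLB}\\
\hline
$n$-fold rotation & $\min\sum_i|\deg F_i|$ & Theorem \ref{th:D}\\
class {\bf AI} with parity $I$ & $(\|a\|_1-m)_+$, $2|e|$ or $4$ & Theorem \ref{th:par}\\
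additional mirrors or glides & unchanged & Theorem \ref{th:D}\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The minimal quantum weight in $d=2$. Here $\nu\in\{0,1\}$ is the Kane--Mele index, $e$ is the Euler number, and $a$ is defined in \eqref{eq:a}. The first four rows correspond to known results.}\label{tab}
\end{table}

Dimension two is critical for the quantum weight. In dimension three an obstruction which can be concentrated at points costs nothing, and this is the only way to avoid a lower bound.

\begin{theorem}[The quantum weight in $d=3$]\label{th:E}
Let $E$ be a Bloch-bundle for a crystal group in dimension three. Then $\inf\{K(P):E_P\simeq E\}=0$ if and only if $E$ is isomorphic to an atomic bundle over the complement of a finite invariant subset of $\T$.
\end{theorem}

We do not compute this infimum when it is positive, and we do not solve the Wannier problem in $d=3$.

\medskip

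Let us compare these results with the literature. Lower bounds for $K$ are known in terms of the Chern number \cite{Roy,PT}, the Euler number \cite{XSLB} and real-space invariants \cite{HPSHB}. The last of these also cover obstructed atomic bands when the orbitals of the model are held fixed, which is a different minimization problem from ours. The closest work is by Yu, Herzog-Arbeitman and Bernevig \cite{YHB}. They bound $K$ by the trace norm of the curvature and then by the winding of Wilson loops, and deduce the Kane--Mele bound. Azam, Lian, Ryu and Yu \cite{ALRY} apply this to the two-band fragile phase with inversion symmetry. They obtain the splitting in Theorem \ref{th:B}(iii) for two bands with non-singular curvature which saturate a Wilson loop bound. Such bands cannot be realized exactly with finite-range hopping \cite{ZGRY}. The bounds that come from invariant differential forms are classified in \cite{LJY}, where torsion invariants are left aside. To our knowledge, the optimal bound for a general crystalline phase was not known, nor that it is an integer, nor that it is positive for every non-atomic phase.

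On the side of Wannier functions, the fragile phases visible in symmetry eigenvalues are described in \cite{SEB}. The reduction of real-space invariants to rotation subgroups found there anticipates Theorem \ref{th:D}(i) at the level of eigenvalues. The Euler obstruction is studied in \cite{APY,BTY}, and homotopy classifications for several groups are given in \cite{BD}. A criterion for band representations in terms of splittings into line bundles is proved in \cite{AHWCL}. Examples of fragile bands made of opposite Chern bands are familiar \cite{LVK}. Theorem \ref{th:A} says that every two-dimensional band is of this kind, up to an atomic summand.

The method is to view the projected position operator $P(X_1+\ii X_2)P$ as a holomorphic structure, and to minimize its Harder--Narasimhan type over all symmetric perturbations. The relation between this type and convex functions of the curvature is due to Atiyah and Bott \cite{AB}. Theorem \ref{th:D}(i) is an analogue of the real convexity theorems \cite{OS}. The proofs of (ii) and (iii) adapt ideas from the theory of general quiver representations \cite{Sch}, and \eqref{eq:root} is the root condition of Lenzing and Meltzer \cite{LM}. The averaging over skeleta in the proof of Theorem \ref{th:E} follows White \cite{Wh}.

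\section{Crystalline Bloch-bundles}

In this section the dimension $d$ is arbitrary.

\subsection{The Bloch--Floquet transform}
Let $C$ be a bounded Borel fundamental domain for $\Lambda$, and let $\HH_{\rm f}=1_C(X)\HH$. The map
\[
\psi\longmapsto\sum_{\lambda\in\Lambda}\e^{-\ii k\cdot\lambda}\,1_C(X)U_\lambda^{-1}\psi
\]
identifies $\HH$ with $L^2(\T,\HH_{\rm f})$. It sends $U_\lambda$ to $\e^{-\ii k\cdot\lambda}$ and $X$ to $\ii\partial_k+y$, where $y=X|_{\HH_{\rm f}}$ is bounded. Each $U_\gamma$ maps the fiber over $k$ to the fiber over $\gamma k$ by a trigonometric polynomial. A vector is exponentially localized, meaning that it lies in the domain of some $\e^{\varepsilon|X|}$, if and only if its transform is analytic. It lies in the domain of all powers of $|X|$ if and only if its transform is smooth.

\begin{definition}[Bloch-bundle]
A \emph{Bloch-bundle} is a smooth Hermitian vector bundle $E\to\T$ with an action $U$ of $\Gamma$ which covers the action on $\T$, is unitary or anti-unitary on the fibers according to $\phi$, and satisfies $U_\lambda|_{E_k}=\e^{-\ii k\cdot\lambda}$ for $\lambda\in\Lambda$.
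\end{definition}

For two Bloch-bundles, $\Gamma$ acts on $\Hom(E,E')$ through the finite group $\Gamma/\Lambda$. Hence a continuous equivariant isomorphism can be made smooth and unitary by approximation, averaging and polar decomposition.

\subsection{Symmetric connections}
We identify a unitary connection with the operators $Y_j=\ii\nabla_j$. The group acts on the affine space of connections by
\[
\gamma\cdot Y=U_\gamma\,(p_\gamma Y+t_\gamma)\,U_\gamma^{-1},
\]
and $Y$ is \emph{symmetric} if it is a fixed point. Since $\Lambda$ acts trivially, symmetric connections exist by averaging. They form a real affine space. If $\Gamma$ permutes the summands of an orthogonal splitting of $E$, then the block-diagonal part of a symmetric connection is symmetric.

For a band, the Berry connection $Y=PXP$ is symmetric. From $[X_i,X_j]=0$ we get
\begin{equation}\label{eq:berry}
-\ii[Y_i,Y_j]=\ii\,(A_i^*A_j-A_j^*A_i).
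\end{equation}
The trace norm of this endomorphism is at most $2\sqrt{g_{ii}g_{jj}}$.

\subsection{Flat connections and Wannier functions}
The next statement is a precise form of the familiar idea that Wannier functions are joint eigenvectors of commuting position operators.

\begin{proposition}\label{pr:flat}
A band $P$ is atomic if and only if $E_P$ has a flat symmetric connection.
\end{proposition}

\begin{proof}
Let $P$ be atomic. Orthonormal bases of the $W_x$, for $x$ in a set of representatives of $S/\Lambda$, give a smooth unitary frame of $E_P$. In this frame the operator which acts as $x$ on $W_x$ is $\ii\partial_k+\operatorname{diag}(x)$. This is a flat symmetric connection.

Conversely, let $Y$ be flat and symmetric. The $Y_j$ commute with each other and with the elliptic operator $|Y|^2$. So $\Ran P$ is the orthogonal sum of their joint eigenspaces $W^0_x$. These are finite-dimensional spaces of smooth sections, indexed by a locally finite set $S$, and $U_\gamma W^0_x=W^0_{\gamma x}$. As above they give a smooth unitary frame.

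It remains to improve the decay. Define $T_R$ on $\Ran P$ by $T_R=P\,1_{\{|X-x|\le R\}}$ on $W^0_x$. This operator commutes with $U$, and its fibers tend to the identity uniformly as $R\to\infty$. It maps our frame to analytic sections, whose Gram matrix is also analytic. For large $R$, the unitary $T_R(T_R^*T_R)^{-1/2}$ therefore commutes with $U$ and maps the frame to an analytic one. The images of the $W^0_x$ satisfy Definition \ref{def:band}.
\end{proof}

Accordingly, we call a Bloch-bundle \emph{atomic} if it has a flat symmetric connection.

\section{Holomorphic bundles over the Brillouin torus}\label{sec:hol}

From now on $d=2$ and $|\T|=2\pi$, unless stated otherwise. No symmetry is used in this section.

\subsection{The Harder--Narasimhan type}
The coordinate $k_1+\ii k_2$ makes $\T$ an elliptic curve. For a unitary connection, $Z=Y_1+\ii Y_2$ is $2\ii$ times its Dolbeault operator. It determines $Y$, and the other connections correspond to the operators $Z+b$ with $b$ a smooth endomorphism. We have
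\[
[Z,Z^*]=2\Omega,\qquad Z^*Z=|Y|^2-\Omega,\qquad \operatorname{ind}Z=\deg E=\frac1{2\pi}\int_\T\tr\Omega .
\]
A subbundle $F$ with orthogonal projection $Q$ is holomorphic if $Q^\perp ZQ=0$. In this case put $\eta=QZQ^\perp$. Then $[QZQ,QZ^*Q]=2Q\Omega Q-\eta\eta^*$, and so
\begin{equation}\label{eq:gauss}
\deg F=\frac1{2\pi}\int_\T\Big(\tr Q\Omega-\tfrac12\|\eta\|^2\Big),
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm in the fiber.

The \emph{slope} of $F$ is $\deg F/\rk F$. A holomorphic bundle is \emph{semistable} if no holomorphic subbundle has larger slope, \emph{stable} if all proper non-zero ones have smaller slope, and \emph{polystable} if it is a direct sum of stable bundles of the same slope. We use the following classical facts \cite{At,AB,Don,Kob,NS}.
\begin{enumerate}
\item[(H1)] There is a unique filtration of $E$ by holomorphic subbundles whose quotients are semistable with strictly decreasing slopes. The \emph{type} of $Z$ is the list $\mu_1\ge\dots\ge\mu_m$ of these slopes, each repeated according to the rank. For $s\in\R$, the maximum of $\deg_sF:=\deg F-s\rk F$ over the coherent subsheaves of $E$ is
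\[
N_s(Z)=\sum_j(\mu_j-s)_+ .
\]
It is attained by the step $F_s$ of the filtration which collects the slopes greater than $s$. If $s$ is irrational, this is the only maximizer.
\item[(H2)] The semistable bundles of a given slope form an abelian category of finite length, whose simple objects are the stable bundles. Tensor products of semistable bundles are semistable. On $\T$ there are semistable bundles of every rational slope.
\item[(H3)] A bundle has a Hermitian metric whose Chern connection has constant scalar curvature if and only if it is polystable. If it equals $\bigoplus_iV_i\otimes\C^{n_i}$ with $V_i$ stable and pairwise non-isomorphic, these metrics are the sums $\bigoplus_ih_i\otimes q_i$, with $h_i$ fixed and $q_i$ an arbitrary positive definite matrix.
\end{enumerate}

We say that one type is \emph{below} another, of the same rank and degree, if its function $N_s$ is nowhere larger. Only finitely many types lie below a given one, since their entries lie in $[\mu_m,\mu_1]$ and have denominators at most $m$. Applying \eqref{eq:gauss} to $F_s$ gives
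\begin{equation}\label{eq:AB}
N_s(Z)\le\frac1{2\pi}\int_\T\tr(\Omega-s)_+ .
\end{equation}

\subsection{Kernels and semicontinuity}

\begin{lemma}\label{le:ker}
$N_0(Z)=\min_{z\in\C}\dim\ker(Z-z)$.
\end{lemma}

\begin{proof}
The kernel is $H^0(E\otimes\mathcal O_z)$, where $\mathcal O_z$ runs over all line bundles of degree zero. Let $V$ be semistable. If $\deg V<0$, then $H^0(V)=0$. If $\deg V>0$, then $H^1(V)=0$ by Serre duality. If $\deg V=0$, then $H^0(V\otimes\mathcal O_z)=0$ unless $\mathcal O_z^{-1}$ is one of the finitely many Jordan--H\"older factors of $V$. Hence $\dim H^0(F_0\otimes\mathcal O_z)=\deg F_0=N_0(Z)$ for every $z$, while $H^0((E/F_0)\otimes\mathcal O_z)=0$ for some $z$.
\end{proof}

\begin{lemma}[Semicontinuity]\label{le:line}
Let $b$ be a smooth endomorphism. For all $t\in\C$ outside a countable set, the type of $Z+tb$ is below the type of $Z+t'b$ for every $t'\in\C$.
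\end{lemma}

\begin{proof}
Fix $s\in\Q$ and a semistable bundle $M$ of slope $-s$. Let $D_t$ be the operator induced by $Z+tb$ on $E\otimes M$. By (H2) and Lemma \ref{le:ker},
\[
\rk M\cdot N_s(Z+tb)=\min_z\dim\ker(D_t-z).
\]
Let $(t_0,z_0)$ minimize this dimension over $\C^2$. In a holomorphic family of Fredholm operators parametrized by $\C$, the dimension of the kernel equals its minimum outside a discrete set \cite[Theorem IV.5.31]{Kato}. Applying this to $t\mapsto D_t-z_0$, we see that $N_s(Z+tb)$ is minimal outside a discrete set. Take the union of these sets over $s\in\Q$, and use the continuity in $s$.
\end{proof}

\section{The Landau decomposition}

Let $E$ be a Bloch-bundle. Write $Z^{(1)}=Z$ and $Z^{(-1)}=Z^*$. The map $x\mapsto(\gamma x)_1+\ii\phi(\gamma)(\gamma x)_2$ is an isometry from $\R^2$ to $\C$, with orientation $\sigma=\sigma(\gamma)$. Hence the action on connections takes the form
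\begin{equation}\label{eq:act}
\gamma\cdot Z=U_\gamma\big(\alpha_\gamma Z^{(\sigma)}+\beta_\gamma\big)U_\gamma^{-1},\qquad|\alpha_\gamma|=1,\quad\beta_\gamma\in\C .
\end{equation}
The curvature of $\gamma\cdot Z$ is $\sigma U_\gamma\Omega U_\gamma^{-1}$. For every smooth subbundle $F$ one has $\deg U_\gamma F=\sigma\deg F$.

\subsection{Landau connections}
A \emph{Landau connection} is a symmetric connection with parallel curvature. The eigenbundles $E_\mu$ of its curvature are parallel, and $U_\gamma E_\mu=E_{\sigma\mu}$. By (H3) they are polystable of slope $\mu$. So the type of a Landau connection is the list of eigenvalues of its curvature.

\begin{proposition}\label{pr:landau}
For every symmetric connection on $E$ there is a Landau connection on $E$ of the same type.
\end{proposition}

\begin{proof}
\emph{Step 1: semistable blocks.} Let $F$ be a holomorphic subbundle. If $\sigma(\gamma)=1$, then $U_\gamma F$ is holomorphic by \eqref{eq:act}. If $\sigma(\gamma)=-1$, then $U_\gamma F$ is invariant under $Z^*$, so $(U_\gamma F)^\perp$ is holomorphic, and
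\[
\deg_{-s}(U_\gamma F)^\perp=\deg_{-s}E+\deg_sF .
\]
For irrational $s$, the uniqueness in (H1) gives $U_\gamma F_s=F_s$ in the first case and $(U_\gamma F_s)^\perp=F_{-s}$ in the second. Split the filtration orthogonally, by $E_\mu=F_{\mu-0}\ominus F_{\mu}$. Then $U_\gamma E_\mu=E_{\sigma\mu}$. Replace the connection by its block-diagonal part. It is still symmetric, and each $E_\mu$ is now semistable of slope $\mu$.

\emph{Step 2: polystable blocks.} We show by induction on the rank that the blocks can be made polystable without losing the symmetry. Work in the category of (H2). Let $S_\mu$ be the sum of the minimal non-zero subobjects of $E_\mu$, and let $R_\mu$ be the intersection of its maximal proper subobjects. Both $S_\mu$ and $E_\mu/R_\mu$ are polystable. Put
\[
E'_\mu=S_\mu\cap R_\mu,\qquad E''_\mu=(S_\mu+R_\mu)\ominus E'_\mu,\qquad E'''_\mu=E_\mu\ominus(S_\mu+R_\mu).
\]
If $\sigma=1$, then $U_\gamma$ preserves these subbundles. If $\sigma=-1$, then $F\mapsto E_{-\mu}\ominus U_\gamma F$ is an order-reversing bijection between the subobjects of $E_\mu$ and those of $E_{-\mu}$. It exchanges $S$ with $R$, and sums with intersections. So $U_\gamma$ maps $E'_\mu,E''_\mu,E'''_\mu$ to $E'''_{-\mu},E''_{-\mu},E'_{-\mu}$ respectively.

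We may therefore pass to the block-diagonal part again. Then $E'_\mu$ and $E'''_\mu$ are polystable and $E''_\mu$ is semistable, all of slope $\mu$. If some $E_\mu$ was not polystable, then $R_\mu\ne0$ and hence $E'_\mu\ne0$. So the induction hypothesis applies to the Bloch-bundle $\bigoplus_\mu E''_\mu$.

\emph{Step 3: constant curvature.} For a positive block-diagonal endomorphism $h$ put $Z_h=h^{1/2}Zh^{-1/2}$. This connection is unitarily equivalent to the Chern connection of the metric $\langle h\,\cdot,\cdot\rangle$. Let $\mathcal M$ be the set of those $h$ for which $Z_h$ has curvature $\mu$ on each $E_\mu$. Give it the Riemannian metric $\int\tr(h^{-1}\delta h)^2$. By (H3), $\mathcal M$ is a product of symmetric spaces ${\rm GL}(n_i,\C)/{\rm U}(n_i)$. It is thus complete, simply connected and of non-positive curvature.

Since $Z_h^{(\sigma)}=h^{\sigma/2}Z^{(\sigma)}h^{-\sigma/2}$, equation \eqref{eq:act} gives
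\[
\gamma\cdot Z_h=Z_{\gamma*h},\qquad\gamma*h=U_\gamma h^{\sigma(\gamma)}U_\gamma^{-1}.
\]
So the finite group $\Gamma/\Lambda$ acts on $\mathcal M$, and it acts by isometries. By Cartan's theorem it has a fixed point $h$. Then $Z_h$ is the required connection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The real line through two symmetric connections consists of symmetric connections. By Lemma \ref{le:line}, one of them has a type below both of the given types. Since only finitely many types lie below a given one, there is a \emph{least} type $(\mu_j)$ among those of symmetric connections. Proposition \ref{pr:landau} gives (i).

By \eqref{eq:AB}, item (ii) holds for $f(x)=(x-s)_+$. For affine $f$ it is an equality. On a compact interval, every convex function is a uniform limit of affine functions plus positive combinations of the functions $(x-s)_+$. This proves (ii). Two lists which satisfy (i) and (ii) are each below the other, so they are equal.
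\end{proof}

Since $\sum_j|\mu_j|=2N_0-\deg E$, we have shown that
\begin{equation}\label{eq:Lmin}
L(E)=\min_{Z\ \rm symmetric}\big(2N_0(Z)-\deg E\big).
\end{equation}
In particular $L(E\oplus E')\le L(E)+L(E')$, and $L$ cannot increase when symmetries are forgotten.

\subsection{Mirrors and glides}

\begin{proof}[Proof of Theorem \ref{th:D}(i)]
Assume $\Gamma\ne\Gamma^+$. Let $Y$ be symmetric for $\Gamma^+$, and let $\rho\in\Gamma\setminus\Gamma^+$. Then $Y^0=\frac12(Y+\rho\cdot Y)$ is symmetric for $\Gamma$. The pair of Hermitian endomorphisms $B=Y-Y^0$ satisfies
\[
U_\gamma(p_\gamma B)U_\gamma^{-1}=(\det p_\gamma)\,B\qquad(\gamma\in\Gamma).
\]
Let $J(B_1,B_2)=(-B_2,B_1)$. As $p_\gamma J=(\det p_\gamma)Jp_\gamma$, the connection $Y^0+tJB$ is symmetric for $\Gamma$ for every real $t$. It corresponds to $Z^0+\ii t\,(B_1+\ii B_2)$, and this expression equals $Z$ at $t=-\ii$. By Lemma \ref{le:line}, some real $t$ gives a type below that of $Z$. So $\Gamma$ and $\Gamma^+$ have the same least type.
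\end{proof}

\subsection{Rotations}
Suppose for the moment that $\Gamma=\Gamma^0$. For Bloch-bundles $F,F'$, let $\mathcal C^0(F,F')$ be the space of invariant sections of $\Hom(F,F')$. Let $\mathcal C^1(F,F')$ be the space of sections $v$ with $U_\gamma^{-1}vU_\gamma=\alpha_\gamma v$ for all $\gamma$. The symmetric connections on $E$ form an affine space over $\mathcal C^1(E,E)$.

Symmetric connections on $F$ and $F'$ define an operator
\[
D:\mathcal C^0(F,F')\to\mathcal C^1(F,F'),\qquad Du=Z'u-uZ .
\]
It is the restriction of an elliptic operator to an isotypic component of $\Gamma/\Lambda$. Its index $\chi(F,F')$ does not depend on the connections, and is additive in both arguments.

For a Landau connection, $\Hom(E_\mu,E_\nu)$ has curvature $\nu-\mu$. By the identities at the beginning of Section \ref{sec:hol}, $D$ is injective if $\mu>\nu$ and surjective if $\mu<\nu$. If $\mu=\nu$, its kernel consists of parallel sections.

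\begin{lemma}[Test for minimality]\label{le:test}
Let $\Gamma=\Gamma^0$. A Landau connection has the least type if and only if $\chi(E_\mu,E_\nu)=0$ for all $\mu>\nu$.
\end{lemma}

\begin{proof}
All these indices are non-positive. So they vanish if and only if, for every irrational $s$, the injective operator $D:\mathcal C^0(F,F^\perp)\to\mathcal C^1(F,F^\perp)$ with $F=F_s$ is onto.

Suppose that some $v\in\mathcal C^1(F,F^\perp)$ is not in the range. By averaging, $v$ is not of the form $Du$ for any section $u$. So $Z+v$ is symmetric and defines a non-split extension $0\to F^\perp\to E\to F\to0$. Let $G$ be a holomorphic subbundle for $Z+v$. Let $G'\subset F^\perp$ and $G''\subset F$ be the kernel and the image of the sheaf map $G\to F$. By (H1), $\deg_sG'\le0$ with equality only if $G'=0$, and $\deg_sG''\le\deg_sF$ with equality only if $G''=F$. If both equalities held, $G$ would split the extension. Hence $N_s(Z+v)<N_s(Z)$, and the type is not the least one.

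Suppose now that $D$ is bijective. Let $b\in\mathcal C^1(E,E)$, with blocks $b_{ij}$ relative to $F\oplus F^\perp$. The graph of $u\in\mathcal C^0(F,F^\perp)$ is holomorphic for $Z+tb$ exactly when
\[
Du+t\,(b_{21}+b_{22}u-ub_{11}-ub_{12}u)=0 .
\]
For small $t$ this has a solution, by the implicit function theorem between the Sobolev spaces $H^2$ and $H^1$. The solution is smooth by elliptic regularity. Its graph has the rank and degree of $F$, so $N_s(Z+tb)\ge N_s(Z)$ for all small $t$. By Lemma \ref{le:line}, $N_s(Z+b)\ge N_s(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}(ii)]
The condition of Lemma \ref{le:test} is preserved when $E$ and its connection are repeated $r$ times. Hence
\[
L_\Gamma(E^{\oplus r})\ge L_{\Gamma^0}(E^{\oplus r})=rL_{\Gamma^0}(E).
\]
For the converse it suffices to take $r=2$. By (i) we may assume $\Gamma=\Gamma^+\ne\Gamma^0$. Let $\gamma\in\Gamma$ be anti-unitary, and let $Y$ be a Landau connection for $\Gamma^0$ of least type. Write $E\oplus E=E\otimes\C^2$, and let $q_\pm$ be the projections of $\C^2$ onto the lines through $(1,\pm\ii)$. The anti-unitary elements exchange $q_+$ and $q_-$. So $Y\otimes q_++(\gamma\cdot Y)\otimes q_-$ is symmetric for $\Gamma$. Its slopes are the numbers $\pm\mu_j$, which gives $L_\Gamma(E\oplus E)\le2L_{\Gamma^0}(E)$.
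\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}(iii)]
The holomorphic Lefschetz formula \cite{ABL} gives
\begin{multline*}
n\,\chi(F,F')=\rk F\deg F'-\deg F\rk F'\\
+\sum_{1\ne\gamma\in\Z_n}\ \sum_{k=\gamma k}\frac{\overline{\tr(U_\gamma|_{F_k})}\;\tr(U_\gamma|_{F'_k})}{1-\zeta_\gamma},
\end{multline*}
with roots of unity $\zeta_\gamma\ne1$. The real part of $(1-\zeta_\gamma)^{-1}$ is $\frac12$. So the integer $q(F)=\chi(F,F)$ equals the left side of \eqref{eq:root} divided by $2n$. Thus $q\ge0$, and \eqref{eq:root} means $q(F_i)\le1$.

We claim that $q(F)\le1$ implies $L_{\Gamma^0}(F)=|\deg F|$. Take a Landau connection of least type on $F$, with blocks $G_\mu$, and suppose that there are at least two blocks. For $\mu>\nu$ we have $\chi(G_\mu,G_\nu)=0$ and $\chi(G_\nu,G_\mu)\ge0$. If $q(G_\mu)=0$, then all the traces for $G_\mu$ vanish. The formula then shows that both $\chi(G_\mu,G_\nu)$ and $\chi(G_\nu,G_\mu)$ are non-zero for any other block $G_\nu$, which is impossible. Hence $q(F)\ge\sum_\mu q(G_\mu)\ge2$. This proves the claim. By subadditivity, $L_{\Gamma^0}(E)\le\sum_i|\deg F_i|$ for every splitting that satisfies \eqref{eq:root}.

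Conversely, take a Landau connection of least type on $E$. Split each $E_\mu$ into minimal invariant parallel subbundles $F_i$. By Schur's lemma, the invariant parallel endomorphisms of $F_i$ are scalars, so $q(F_i)\le1$. For this splitting $\sum_i|\deg F_i|=L_{\Gamma^0}(E)$.
\end{proof}

\begin{remark}{A finite computation}\label{rk:finite}
A $\Z_n$-equivariant complex bundle over $\T$ is determined by its rank, its degree and its eigenvalues at the rotation centers. The only constraint is one congruence, which fixes the degree modulo $n$ \cite[Section 1]{FS}. So a splitting in Theorem \ref{th:D}(iii) amounts to a distribution of the eigenvalues and of the Chern number among the $F_i$, subject to this congruence and to \eqref{eq:root}. For half-integer spin one first multiplies the rotation by a phase, so that it has order $n$.
\end{remark}

\section{The quantum weight}

\subsection{The lower bound}

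\begin{proof}[Proof of Theorem \ref{th:B}(i) and (iii)]
At a given $k$, rotate the axes so that $g(k)$ is diagonal. Then \eqref{eq:berry} gives $\tr|\Omega|\le2\sqrt{\det g}\le\tr g$ for the Berry connection, as in \cite{YHB}. Item (i) follows from Theorem \ref{th:A}(ii) with $f(x)=|x|$.

For (iii) put $A_\pm=A_1\pm\ii A_2$ and $G=A_1^*A_1+A_2^*A_2$. By \eqref{eq:berry},
\begin{equation}\label{eq:Apm}
A_\pm^*A_\pm=G\pm\Omega .
\end{equation}
Let $F\subset E_P$ be holomorphic for the Berry connection, with projection $Q$, and let $Q^\perp=P-Q$. Then
\[
\tr G=\tr(Q-Q^\perp)\Omega+\|A_-Q\|^2+\|A_+Q^\perp\|^2 .
\]
Together with \eqref{eq:gauss} this gives the identity
\begin{equation}\label{eq:bog}
K(P)=2\deg F-\deg E_P+\frac1{2\pi}\int_\T\Big(\|\eta\|^2+\|A_-Q\|^2+\|A_+Q^\perp\|^2\Big).
\end{equation}
Let $P_+$ and $P_++P_0$ project onto the steps of the filtration (H1) with positive and with non-negative slopes. Let $P_-=P-P_+-P_0$. Both steps have degree $N_0(Z)$, so $2\deg F-\deg E_P\ge L(E_P)$ for both, by \eqref{eq:Lmin}.

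If $K(P)=L(E_P)$, this is an equality and the integrand in \eqref{eq:bog} vanishes for both steps. From $\eta=0$ we see that $PXP$ commutes with $P_+$, $P_0$ and $P_-$. The other two terms give $A_-(P_++P_0)=0$ and $A_+(P_0+P_-)=0$. These relations are the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
By Theorem \ref{th:A}, $L(E_P)=0$ if and only if $E_P$ has a flat symmetric connection. So the first claim is Proposition \ref{pr:flat}. The second follows from Theorem \ref{th:B}(i) and $L\equiv\deg E_P\pmod 2$.

Since $Z-z$ has index $\deg E$, formula \eqref{eq:ker} follows from \eqref{eq:Lmin} and Lemma \ref{le:ker}. The minimizing connections form an open set because the dimension of the kernel is upper semicontinuous. They are dense by Lemma \ref{le:line}, applied to the lines through one of them.
\end{proof}

\begin{remark}{Large gaps force Wannier functions}
Let $H=-\Delta+V$ on $L^2(\R^2)$, with $V$ real, bounded and invariant under a wallpaper group. Let $P$ project onto its lowest $m$ bands, separated from the others by a direct gap $\delta$. Let $\varrho$ be the number of these states per unit area. The sum rule for the optical conductivity gives $\delta\,K(P)\le4\pi\varrho$ \cite{OF}. Hence $\delta\,L(E_P)\le4\pi\varrho$. The Chern number is zero, so $\delta>2\pi\varrho$ implies that $P$ has exponentially localized Wannier functions which respect the wallpaper group and time reversal.
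\end{remark}

\subsection{Models of minimal weight}
The next two statements prove Theorem \ref{th:B}(ii). The first is applied to a Landau connection of least type.

\begin{proposition}[Landau levels]
Every Landau connection on $E$ is the Berry connection of a band $P$ with $E_P\simeq E$ and $K(P)=\sum_\mu|\deg E_\mu|$. This band is the sum of an atomic band and of $\sum_\mu|\deg E_\mu|$ lowest Landau levels.
\end{proposition}

\begin{proof}
Let $\mu\ne0$. On $L^2(\T,E_\mu)$ the operators $\e^{\ii\xi\cdot Y}$ are parallel transports along straight lines. They satisfy the Weyl form of the relation $[Y_1,Y_2]=\ii\mu$. By the Stone--von Neumann theorem, $Y$ is a multiple of the canonical pair.

For $x\in\R^2$ let $\Pi_\mu(x)$ project onto the ground states of $|Y-x|^2$, and put $z=x_1+\ii x_2$. The range of $\Pi_\mu(x)$ is $\ker(Z-z)$ if $\mu>0$, and $\ker(Z-z)^*$ if $\mu<0$. Its dimension is $|\deg E_\mu|$. The standard formulas for coherent states \cite[Chapter 1]{Fol} read
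\begin{equation}\label{eq:coh}
\int_{\R^2}\Pi_\mu(x)\,\frac{\mathrm dx}{2\pi|\mu|}=1,\qquad\|\Pi_\mu(x)\Pi_\mu(x')\|_{\rm op}=\e^{-|x-x'|^2/4|\mu|}.
\end{equation}
By symmetry, $U_\gamma\Pi_\mu(x)U_\gamma^{-1}=\Pi_{\sigma\mu}(\gamma x)$. Define
\[
\HH=L^2(\T,E_0)\ \oplus\ \bigoplus_{\mu\ne0}\int^\oplus_{\R^2}\Ran\Pi_\mu(x)\dd x .
\]
On the first summand let $X=Y$, whose components commute there, and keep the given action of $\Gamma$. On the rest let $X$ be multiplication by $x$, and let $\gamma$ send a function $f$ to $U_\gamma f(\gamma^{-1}\,\cdot)$. This is a system.

Define $V:L^2(\T,E)\to\HH$ as the identity on sections of $E_0$, and by
\[
(V\psi)(x)=(2\pi|\mu|)^{-1/2}\,\Pi_\mu(x)\psi
\]
on sections of $E_\mu$. By \eqref{eq:coh} this is an isometry, and it is equivariant. On $L^2(\T,E_\mu)$ it is a multiple of the Bargmann transform. So its range there is a lowest Landau level with multiplicity $|\deg E_\mu|$. The projection $P=VV^*$ has a Gaussian kernel by \eqref{eq:coh}, so its fibers are analytic.

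For $\mu>0$ we have $\Pi_\mu(x)(Z-z)^*=0$, and for $\mu<0$ we have $\Pi_\mu(x)(Z-z)=0$. On smooth sections this means
\begin{equation}\label{eq:int}
(X_1-\ii X_2)V=VZ^*\quad(\mu\ge0),\qquad(X_1+\ii X_2)V=VZ\quad(\mu\le0).
\end{equation}
By iteration, $V$ maps smooth sections into the domain of all powers of $|X|$. So its fibers are smooth in $k$, and it gives an isomorphism $E\simeq E_P$. Equation \eqref{eq:int} also shows that $V^*XV=Y$, that $A_-=0$ on the blocks with $\mu\ge0$, and that $A_+=0$ on those with $\mu\le0$. By \eqref{eq:Apm}, $G=|\Omega|$. Hence $K(P)=\sum_\mu|\mu|\rk E_\mu$.
\end{proof}

\begin{lemma}[Tight-binding approximation]\label{le:tb}
In any dimension, let $P$ be a projection commuting with $U$, with smooth fibers of finite rank. Let $\varepsilon>0$. There is a gapped symmetric Hamiltonian of finite range, with finitely many orbitals per cell, whose Fermi projection $P'$ satisfies $E_{P'}\simeq E_P$ and $|K(P')-K(P)|<\varepsilon$.
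\end{lemma}

\begin{proof}
Take a $\Gamma$-invariant triangulation of $\R^d$ of mesh $\delta$, and let the domain $C$ be a union of open simplices. Let $\rho$ send each open simplex to its barycenter. Then $X'=\rho(X)$ is again a position operator. Replacing $X$ by $X'$ leaves $E_P$ unchanged and changes $K$ by $O(\delta)$.

Each joint eigenspace of $X'$ carries a representation of a finite stabilizer, so it is exhausted by finite-dimensional invariant subspaces. We obtain projections $Q_n\uparrow1$ which commute with $U$ and $X'$, and whose fibers are constant and of finite rank. Then $Q_nP(k)\to P(k)$ in the Hilbert--Schmidt norm, uniformly and with first derivatives. The same holds for the projections $P_n(k)$ onto $Q_n\Ran P(k)$.

Finally, in the system $Q_n\HH$, delete the matrix elements of $1-2P_n$ between sites at distance greater than $R$. For large $R$ this is a gapped symmetric Hamiltonian, and its Fermi projection tends to $P_n$ in $C^1$. Nearby invariant projections have isomorphic Bloch-bundles.
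\end{proof}

\subsection{The three-dimensional case}

\begin{proof}[Proof of Theorem \ref{th:E}]
Let $u:E\to E'$ be a smooth unitary isomorphism onto an atomic bundle, defined outside a finite invariant set $\Sigma$. Symmetric connections on $E$ and $E'$ induce an invariant connection on $\Hom(E,E')$. Near each point of $\Sigma$ we may arrange that $u$ is parallel along rays. Its derivative is then $O(1/r)$, where $r$ is the distance from $\Sigma$.

Realize $E$ by a band in a system $\HH$. Let $\HH'=L^2(\T,E')$, with a flat symmetric connection as position operator. Let $\theta=\theta_0(r/\varepsilon)$, where $\theta_0$ is smooth, equal to $\pi/2$ on $[0,1]$ and to $0$ on $[2,\infty)$. The map
\[
v\longmapsto(\sin\theta)\,v\oplus(\cos\theta)\,uv
\]
embeds $E$ equivariantly into $\HH\oplus\HH'$. The quantum metric of its image vanishes for $r>2\varepsilon$, and is $O(\varepsilon^{-2})$ elsewhere. So the quantum weight is $O(\varepsilon)$. By Lemma \ref{le:tb} the infimum is zero.

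(A realization of $E$ always exists. Take finitely many smooth sections which span all the fibers. They define a fiberwise surjective equivariant map onto $E$ from the Bloch-bundle of $\ell^2(\Gamma)\otimes\C^N$, where the site $\gamma$ is placed at $t_\gamma$. Apply Lemma \ref{le:tb} to the range of the adjoint.)

Conversely, suppose that the infimum is zero. By \eqref{eq:berry}, $E$ has symmetric connections $\nabla^n$ whose curvatures $\Omega^n$ tend to zero in $L^1$. Pull $E$ back to $\R^3$. The maps $\e^{\ii k\cdot t_\gamma}U_\gamma$, the deck translations and the phases generate an extension $\hat\Gamma$ of $\Lambda^*\rtimes(\Gamma/\Lambda)$ by ${\rm U}(1)$, which depends only on $\Gamma$. Bloch-bundles are the same as $\hat\Gamma$-equivariant bundles over $\R^3$ on which ${\rm U}(1)$ acts by scalars. Symmetric connections are the same as invariant ones.

Fix an invariant triangulation of $\R^3$ in which each simplex is fixed pointwise by its stabilizer. Let $\Sigma$ be its set of vertices. Choose equivariantly a point $c_\tau$ near the barycenter of each simplex $\tau$ of positive dimension. For an edge $\tau_1$, the triangles $[c_{\tau_1}c_{\tau_2}c_{\tau_3}]$ with $\tau_1\subsetneq\tau_2\subsetneq\tau_3$ form a disc. The union of these discs is the dual $2$-skeleton. It is an equivariant deformation retract of $\R^3\setminus\Sigma$, so it is simply connected.

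Choose the $c_\tau$ at random, uniformly in small balls and independently for different orbits. Then a uniformly distributed point $\sum t_ic_{\tau_i}$ of a triangle has a bounded density in $\R^3$. Indeed, its two coordinates transverse to $\tau_1$ depend linearly on $(t_2,t_3)$, with determinant bounded away from zero. The third coordinate has a bounded conditional density, because some $t_i\ge\frac13$. So we can choose a skeleton $S_n$ for each $n$ such that the integral of $|\Omega^n|$ over each of its discs tends to zero.

Using a fixed invariant connection, identify the fiber at $c_\tau$ with the fiber at the barycenter of $\tau$. There are finitely many orbits of segments $[c_{\tau_2}c_{\tau_3}]$. After passing to a subsequence, the $\nabla^n$-parallel transports along them converge. The holonomy around a disc differs from $1$ by at most the integral of $|\Omega^n|$. So the limits have trivial holonomy around every disc. They therefore identify all the fibers at the points $c_{\tau_2},c_{\tau_3}$ with a single representation $V$ of $\hat\Gamma$. In this identification the transports tend to $1$.

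The bundle $E'=\R^3\times V$ is flat, hence atomic. For large $n$, extend the identification to an isomorphism $u_n:E\to E'$ over the segments, by following the short geodesic of the unitary group in parallel frames. This is equivariant. On a disc, trivialize $E$ by $\nabla^n$-parallel transport from the center. In this trivialization the oscillation of $u_n$ along the boundary tends to zero, by the same curvature bound. So linear interpolation to the mean value extends $u_n$ over the disc by invertible maps, equivariantly for the stabilizer. Thus $E\simeq E'$ over $S_n$, and hence over the complement of $\Sigma$.
\end{proof}

\begin{remark}{Class {\bf AII}}
Let $d=3$, and let the only symmetries be translations and an odd time reversal. Then $\det E$ is a ``Real'' line bundle, which is trivial by \cite[Theorem 1.6]{DG}. Time reversal acts freely on the dual $2$-skeleton, and ${\rm SU}(m)$ is simply connected. So $E$ is trivial over this skeleton. By Theorem \ref{th:E}, neither the strong nor the weak $\Z_2$ indices force any lower bound on $K$, in contrast with $d=2$.
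\end{remark}

\appendix

\section{Spatial parity in class {\bf AI}}\label{app}

Let $d=2$. Let $\Gamma$ be generated by $\Lambda$, the parity $I:x\mapsto-x$ and a time reversal $\Theta$, with $I^2=\Theta^2=1$ and $I\Theta=\Theta I$. As observed in \cite[Appendix A]{DG}, $I\Theta$ is a real structure on each fiber. So a Bloch-bundle $E$ is the complexification of an $I$-equivariant real bundle $V$, and symmetric connections are invariant orthogonal connections on $V$.

At the four fixed points $k\in\T$ let $f(k)$ be the trace of $I$ on $V_k$. Put
\begin{equation}\label{eq:a}
a_\lambda=\frac14\sum_k\e^{\ii k\cdot\lambda}f(k)\quad(\lambda\in\Lambda/2\Lambda),\qquad\|a\|_1=\sum_\lambda|a_\lambda| .
\end{equation}
Up to sign, the $a_\lambda$ are the real-space invariants of \cite{SEB}.

We call a pattern of four signs \emph{even} or \emph{odd} according to the number of minus signs. An $I$-equivariant complex line bundle $N_{e,\epsilon}$ is determined by its degree $e$ and its pattern $\epsilon$ of parities. It exists if and only if $e$ and $\epsilon$ are both even or both odd \cite{FS}. Let $V_{e,\epsilon}\simeq V_{-e,\epsilon}$ be the underlying real plane bundle. For odd $\epsilon$, its invariants $a$ run over the eight odd sign patterns. For even $\epsilon$, that is $\epsilon(k)=\pm\e^{\ii k\cdot\lambda}$, let $V_\epsilon$ be the flat real line bundle of one orbital of parity $\pm$ at $\lambda/2$. It has $a=\pm\delta_\lambda$.

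A homotopy classification for this symmetry is given in \cite{BD}. We derive what we need and compute $L$.

\begin{theorem}[Class {\bf AI} with parity]\label{th:par}
The bundle $E$ is determined by $m$ and $f$, and
\begin{equation}\label{eq:par}
L(E)=\big(\|a\|_1-m\big)_+,
\end{equation}
except in the following two cases.
\begin{enumerate}
\item[(a)] $m=2$ and $f=2\epsilon$. Then $V\simeq V_{e,\epsilon}$ for a unique $|e|$, and $L(E)=2|e|$.
\item[(b)] $m\ge3$ and $f=m\epsilon$ with $\epsilon$ even. Then there are two phases: $V_\epsilon^{\oplus m}$ with $L=0$, and $V_{2,\epsilon}\oplus V_\epsilon^{\oplus(m-2)}$ with $L=4$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Classification.} In the sphere $\T/I$, join the four branch points by a simple arc whose endpoints are two of them. Its preimage $S$ is a graph, and $\T\setminus S$ consists of two discs exchanged by $I$. The centralizer of $I$ at a fixed point meets both components of ${\rm O}(m)$. Proceeding along the arc, we see that two bundles with the same $m$ and $f$ are isomorphic over $S$. The obstruction to extending an isomorphism over a disc lies in $\pi_1{\rm SO}(m)$. So $f$ determines $V$ if $m=1$, and there are at most two classes if $m\ge3$.

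Suppose that both parities occur at some fixed point, and make this point an endpoint of the arc. Near it, $S$ is an interval with the involution $t\mapsto-t$, and the boundary of a disc runs through this interval once. Choose a plane on which $I=\operatorname{diag}(1,-1)$. Rotate it by an angle $\theta(t)$ which increases from $0$ to $2\pi$, with $\theta(-t)=2\pi-\theta(t)$. This is an equivariant automorphism over $S$, and it changes the obstruction by a generator. So $f$ determines $V$.

There remains the case $f=m\epsilon$. If $m=2$, then $\det V$ is trivial by the case of rank one, so $V=V_{e,\epsilon}$. Every symmetric connection preserves $N_{e,\epsilon}$ and its conjugate, so $L=2|e|$. This proves (a).

Let $m\ge3$ and let $\epsilon$ be odd. The pattern $\epsilon^m$ of $\det V$ is even, since $\deg E=0$. So $m$ is even. The bundles $N_{1,\epsilon}$ and $N_{-1,\epsilon}$ are isomorphic over $S$, with a generator as obstruction, while $V_{1,\epsilon}\simeq V_{-1,\epsilon}$. So $V_{1,\epsilon}^{\oplus m/2}$ has an automorphism over $S$ with non-zero obstruction, and there is only one class.

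Let $m\ge3$ and let $\epsilon$ be even. After tensoring with $V_\epsilon$, the two bundles in (b) descend to the sphere, where $w_2$ distinguishes them.

\emph{Lower bound.} Take a Landau connection of least type. Each $E_\mu$ is invariant under $I$. Let $z=(\lambda_1+\ii\lambda_2)/2$. The inversion $U_\lambda I$ about $\lambda/2$ anticommutes with $Z-z$. The Lefschetz formula on $E_\mu$ gives
\[
2a_\lambda(E_\mu)=\tr\big(U_\lambda I|_{\ker(Z-z)}\big)+\tr\big(U_\lambda I|_{\ker(Z-z)^*}\big).
\]
For $\mu=0$, both kernels equal the space $W^0_{\lambda/2}$ from the proof of Proposition \ref{pr:flat}. So $\|a(E_0)\|_1\le\rk E_0$. For $\mu\ne0$ their dimensions add up to $|\deg E_\mu|$, so $\|a(E_\mu)\|_1\le2|\deg E_\mu|$. Plancherel's formula gives $\|a(E_\mu)\|_1\le2\rk E_\mu$. Averaging the last two bounds and summing over $\mu$, we find $\|a\|_1\le m+L(E)$.

\emph{Upper bound.} The pattern of $\det V$ is even, so $a_0$ is an integer. Tensoring with the $V_\epsilon$ shows that all $a_\lambda$ are integers. Since $\sum a_\lambda=f(0)\equiv m\pmod2$, we have $\|a\|_1-m=2j$ with $j\in\Z$.

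If $j\le0$, then $m$ and $f$ are realized by $|a_\lambda|$ orbitals of parity $\operatorname{sgn}a_\lambda$ at each $\lambda/2$, together with $|j|$ pairs of opposite parities at the origin.

Let $j>0$, and choose signs $s_\lambda$ with $s_\lambda a_\lambda=|a_\lambda|$. For an even pattern $s'$, the sum $\sum s'_\lambda a_\lambda$ equals some $\pm f(k)$, so it is at most $m$. Hence $s$ is odd. Flipping one of its signs then gives $|a_\lambda|\ge j$ for every $\lambda$. So $m$ and $f$ are realized by $j$ copies of the plane $V_{1,\epsilon}$ with invariants $s$, together with $|a_\lambda|-j$ orbitals at each $\lambda/2$. This bundle has $L\le2j$. Thus \eqref{eq:par} holds whenever $m$ and $f$ determine $E$.

\emph{The second phase in (b).} Here $L\le4$ by subadditivity. The bundle $E_+=\bigoplus_{\mu>0}E_\mu$ has a determinant with an even pattern, so its degree is even. Hence $L=2\deg E_+$ is divisible by $4$. Suppose $L=0$. Since $|a_\lambda|=m$ for one $\lambda$, the Lefschetz formula would place all $m$ orbitals at $\lambda/2$, with the same parity. This would give $V\simeq V_\epsilon^{\oplus m}$. So $L=4$.
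\end{proof}

\begin{remark}{Consequences}
The second phase in (b) has the symmetry eigenvalues of an atomic band, and it is trivial as a real bundle over $\T$. Nevertheless each of its representatives has $K\ge4$.

By Theorem \ref{th:D}(i), Theorem \ref{th:par} gives the minimal quantum weight and the Wannier criterion in class {\bf AI} for the wallpaper groups $p2$, $p2mm$, $p2mg$, $p2gg$ and $c2mm$. For $p1$, $pm$, $pg$ and $cm$, the same reduction and \cite[Theorem 1.6]{DG} show that every band of class {\bf AI} is atomic.
\end{remark}

\end{document}
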